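# Spin lifetime across the hyperfine to spin-orbit transition in a fluid of dipolar excitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the spin lifetime of an exciton that diffuses in two dimensions through a frozen nuclear field in the presence of spin-orbit coupling. The result is a closed self-consistent formula with a proved error bound, valid on both sides of the transition between the two relaxation mechanisms. Compared with the curve used to interpret experiments on dipolar excitons, the lifetime peak is lower by a factor $\sqrt{\ln(1/q^2a^2)-0.605}$ and lies at a diffusion constant larger by the same factor. Here $q$ is the spin-orbit wave vector, $a$ is the exciton size, and $qa\to0$. We also obtain explicit bounds at every mobility, and a logarithmic magnetic-field dependence that can test the hyperfine interpretation.

## 1. Introduction

Motion affects an electron spin in two opposite ways. It averages out the Overhauser field of the nuclei, and it activates Dyakonov-Perel (DP) relaxation. The lifetime should therefore peak at an intermediate mobility, as is known for donor electrons [1].

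Finkelstein *et al.* [2] observed such a peak for indirect excitons (IXs) in a GaAs double quantum well. They described it by adding the DP rate to a hyperfine rate with the single correlation time $a^2/D$:

$$\frac1{\tau_s}=2Dq^2+w,\qquad w=\frac{\Omega_N^2a^2}{3D}.\tag{1}$$

Here $D$ is the diffusion constant, $\Omega_N$ is the rms nuclear precession frequency, and $q=\Omega_{SO}/v_{th}$ in their notation. The maximum of this curve is $\tau_0=\sqrt{3/8}/(\Omega_Nqa)$, reached at $D_0=\Omega_Na/(\sqrt6\,q)$.

However, a particle diffusing in a plane keeps returning to the same nuclei. Roundy and Raikh [3] and Mkhitaryan and Dobrovitski [4] showed that these returns enhance hyperfine relaxation logarithmically and make it sensitive to weak magnetic fields. They used partial diagram sums, a second-cumulant approximation and simulations, without spin-orbit coupling or an error bound. Both interactions have been treated together for hopping in wires [5]. Solvable hopping models for localized electrons neglect the returns [6,7].

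In this work we keep both interactions and all returns in two dimensions. To our knowledge, this gives the first formula for the transition with a controlled error. At zero spin-orbit coupling we also find the first term that the cumulant approximation gets wrong. The method adapts the resolvent hierarchy of Landim, Quastel, Salmhofer and Yau [8], with the splitting into diagonal and exchange terms used in Ref. [9]. Comparing the hierarchy with a fixed point is related to the replacement argument of Ref. [10].

Section 2 defines the system and Section 3 states the results, which are derived in Section 4. Section 5 applies them to the sample of Ref. [2], and Section 6 concludes.

## 2. System and Setup

As in Ref. [2], the hole spin relaxes quickly, so the IX polarization follows the electron spin. The population decays at the rate $\gamma=1/(2\tau_r)$, where $\tau_r$ is the radiative lifetime. Under uniform pumping along the growth axis $e=e_z$, the steady spin density $u(\mathbf r)$ obeys

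$$\gamma u-D\sum_{j=x,y}(\partial_j-qJ_j)^2u-\big[\boldsymbol\Omega(\mathbf r)+\omega e\big]\times u=e .\tag{2}$$

Here $J_\alpha u=e_\alpha\times u$, and $\omega\ge0$ is the Larmor frequency in a longitudinal field. Pure linear Rashba or Dresselhaus coupling takes this form after a rotation or reflection of the plane. The nuclear field is static and Gaussian, with zero mean and

$$\langle\Omega_\alpha(\mathbf r)\Omega_\beta(0)\rangle=\tfrac13\Omega_N^2\,\delta_{\alpha\beta}\,e^{-r^2/2a^2}.$$

Let $T=\langle e\cdot u\rangle$. The degree of polarization is $\gamma T$, and the rate equations of Ref. [2] equate it to $\gamma/(\gamma+1/\tau_s)$. We therefore define

$$1/\tau_s=1/T-\gamma=2Dq^2+\Gamma .$$

Equation (1) amounts to the estimate $\Gamma=w$.

Unless $D$ or $a$ is displayed, lengths are in units of $a$ and rates in units of $D/a^2$. Then $w$ becomes

$$g=\Omega_N^2a^4/(3D^2).$$

We put $M_0=\gamma+q^2$ and assume $M_0>0$. The case $\gamma=0$ is understood as a limit.

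## 3. Results

Let $E_1$ be the exponential integral and $\gamma_E$ Euler's constant. For $M\ge q^2$ define

$$\sigma(M)=g\,e^{M/2}E_1(M/2),$$

$$\Sigma(M)=\sigma(M)+\frac g2\int_0^\infty\frac{4q^2v\,e^{-v/2}\,dv}{(v+M)\,[(v+M)(v+M+q^2)-4q^2v]} .\tag{3}$$

Without the factor $e^{-v/2}$, the second term equals $g\Psi(M/q^2)$, where

$$\Psi(z)=\frac14\ln\frac z{z+1}+\frac5{4\Delta}\operatorname{arccot}\frac{z-3/2}{\Delta},\qquad \Delta=\sqrt{4z-9/4}.$$

The arccotangent lies in $(0,\pi)$. The function $\Psi$ decreases from $\Psi(1)=1.652$ through $\Psi(3)=0.378$ to zero. Results 1–3 concern $\omega=0$.

**Result 1 (transition law).** *Let $M_*$ be the unique root of $M_*=M_0+\sigma(M_*)$. There are absolute constants $c,C>0$ such that, whenever $\sigma(M_0)\le c$,*

$$\Big|\frac1{\tau_s}-2q^2-\Sigma(M_*)\Big|\le C\,\frac{g^2}{M_*}.\tag{4}$$

*In particular, for small $M_*$,*

$$\frac1{\tau_s}=2Dq^2+w\Big[\ln\frac2{M_*}-\gamma_E+\Psi\Big(\frac{M_*}{q^2a^2}\Big)+O\Big(\frac1{\ln(1/M_*)}\Big)\Big].\tag{5}$$

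*The order of the error in (4) is optimal: at $q=0$, as $M_*\to0$,*

$$1/\tau_s=\sigma(M_*)-\big(1.172\ldots+o(1)\big)\,g^2/M_* .\tag{6}$$

The hypothesis is the motional-narrowing condition: the lowest-order hyperfine rate must be small compared with $D/a^2$. No relation between the hyperfine, DP and recombination rates is assumed.

**Result 2 (the peak).** *Let $\gamma=0$ and $\mathcal L=\ln(1/q^2a^2)-0.605\ldots$ As $qa\to0$, the maximum of $\tau_s$ over $D\ge\Omega_Na^2$ and its position satisfy*

$$\tau_{\max}=\frac{\tau_0}{\sqrt{\mathcal L}}\big[1+O(\mathcal L^{-2})\big],\qquad D_{\max}=D_0\sqrt{\mathcal L}\,\big[1+O(\mathcal L^{-1})\big].\tag{7}$$

**Result 3 (every mobility).** *Put $M_1=M_0+2\sigma(M_0)+8g$. For all parameters,*

$$\sigma(M_1)\le\Gamma\le\sigma(M_0)+g\Psi(M_0/q^2),\tag{8}$$

$$1/\tau_s\le4\gamma+8Dq^2+16D/a^2 .\tag{9}$$

**Result 4 (longitudinal field).** *For $\omega\ge6M_0$,*

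$$\Big|\Gamma-g\int_0^\infty\frac{v\,e^{-v/2}\,dv}{v^2+\omega^2}\Big|\le3\pi g\,\frac{M_1}\omega .\tag{10}$$

*For small $\omega$ the integral is $\ln(2/\omega)-\gamma_E+O(\omega)$.*

## 4. Model

### 4.1 Hierarchy of nuclear correlations

We expand $u(0)$ in Hermite (Wick) polynomials of the nuclear field. Level $n$ consists of symmetric $\mathbb C^3$-valued functions $f(p_1\alpha_1,\dots,p_n\alpha_n)$, square integrable in each $p_i$ with respect to

$$d\nu(p)=\frac g{2\pi}e^{-p^2/2}d^2p .$$

Level 0 is $\mathbb C^3$. The gradient acts as $iP$, where $P=\sum p_i$. The operation $\boldsymbol\Omega(0)\times$ equals $B-B^*$, where $B$ maps level $n$ to level $n+1$:

$$Bf=\frac1{\sqrt{n+1}}\sum_{i=0}^nJ_{\alpha_i}f(\text{all arguments except }p_i\alpha_i),\qquad\|B\|^2\le2g(n+1).$$

Equation (2) becomes

$$Zu_n-Bu_{n-1}+B^*u_{n+1}=\delta_{n0}e,$$

with

$$Z=H-\omega J_z,\qquad H=L(P)+M_0,\qquad L(k)=k^2+2iq(k_xJ_x+k_yJ_y)+q^2ee^{T}.$$

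The eigenvalues of $L(k)$ are $k^2$ and $L_\pm=k^2+q^2/2\pm\sqrt{q^4/4+4q^2k^2}$. Write $h_M(k)=\sqrt{1+k^2/M}$. For $M\ge q^2$,

$$L+M\ge Mh_M^2/5,\qquad\|L-k^2\|\le q^2+2qk\le3Mh_M .\tag{11}$$

For $M=q^2$ the first inequality reduces, after squaring, to $(2k^2-3q^2)^2\ge0$. Larger $M$ follows at once.

Truncating at level $N$ and eliminating levels from the top gives

$$K_N=Z,\qquad K_n=Z+B^*K_{n+1}^{-1}B,\qquad K_0u_0=e .$$

By induction, the Hermitian part of every $K_n$ is at least $H$. A joint rotation of space and spin by $\pi$ about $z$ is a symmetry, so $e$ is an eigenvector of $K_0$. Hence

$$\Gamma=\lim_{N\to\infty}\langle Be,K_1^{-1}Be\rangle .\tag{12}$$

To justify the limit, note that the truncated solutions have norm at most $5/M_0$. Their weak limits are square-summable solutions of the full hierarchy. The difference $d$ of two such solutions obeys

$$\sum_{n\le N}\langle d_n,Hd_n\rangle\le\sqrt{2g(N+1)}\,\|d_N\|\,\|d_{N+1}\| .$$

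The right side tends to zero along a subsequence, because $\sum_N\|d_N\|\|d_{N+1}\|<\infty$. Thus the solution is unique. It is the physical one, which is bounded by $1/\gamma$. All estimates below are uniform in $N\ge7$.

### 4.2 Estimates for one level

Let $X(P)\ge0$ be a matrix function of the total momentum. On level $n$, write $B^*XB=\mathcal D[X]+\mathcal E[X]$. The diagonal part $\mathcal D$ collects the terms in which $B$ and $B^*$ act on the same argument:

$$\mathcal D[X](P)=\int d\nu(p)\sum_\alpha J_\alpha^TX(P+p)J_\alpha,\qquad\sum_\alpha J_\alpha^TXJ_\alpha=\operatorname{tr}X-X^T .$$

The Cauchy-Schwarz inequality gives

$$B^*XB\le(n+1)\mathcal D[X].\tag{13}$$

**Exchange part.** If $\|X(k)\|\le\kappa/(k^2+M)$, then

$$\pm\mathcal E[X]\le2n\kappa g\,h_M(P).\tag{14}$$

To prove this, fix $n-1$ arguments of $f$, with total momentum $Q$. Their contribution to $\langle f,\mathcal Ef\rangle$ is

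$$n\iint d\nu(p)\,d\nu(p')\sum_{\alpha\beta}\big\langle J_\alpha f(p'\beta),\,X(Q+p+p')J_\beta f(p\alpha)\big\rangle .$$

Since $\sum_\alpha J_\alpha^TJ_\alpha=2$, the spin sum is at most $2\|X\|FF'$ in modulus. Here $F^2=\sum_\alpha|f(p\alpha)|^2$, and a prime means evaluation at $p'$. Use $2FF'\le F^2h/h'+F'^2h'/h$ with $h=h_M(Q+p)$. Hölder's inequality gives

$$\int d\nu(p')\frac{\|X(Q+p+p')\|}{h_M(Q+p')}\le\frac{g\kappa}{2\pi M}\int\frac{d^2k}{h_M^3}=g\kappa,$$

which proves (14). The same integral shows that, for every $P$,

$$\int d\nu(p)\,h_M^{-3}(P+p)\le gM .\tag{15}$$

**Diagonal part.** For $X=(k^2+M)^{-1}$, $\mathcal D[X]$ is the scalar

$$\sigma(M;P)=2g\int_0^\infty\frac{dt}{1+2t}\exp\Big(-Mt-\frac{tP^2}{1+2t}\Big),$$

and $\sigma(M;0)=\sigma(M)$. Using $2/(1+2t)\le1/t$ and Frullani's integral, we get

$$0\le\sigma(M)-\sigma(M;P)\le g\ln(1+P^2/M)\le g\,h_M(P),\tag{16}$$

$$0\le\sigma(M)-\sigma(M')\le g\ln(M'/M)\qquad(M'\ge M).\tag{17}$$

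For $R_M=(L+M)^{-1}$, inverting the $3\times3$ matrix gives

$$\langle Be,R_MBe\rangle=\int d\nu\,(R_{M,xx}+R_{M,yy})=\Sigma(M).$$

Finally, the largest eigenvalue of $\operatorname{tr}H^{-1}-(H^{-1})^T$ is

$$\frac1{k^2+M_0}+\frac1{L_-+M_0}\le\frac2{k^2+M_0}+\Big[\frac1{L_-+q^2}-\frac1{k^2+q^2}\Big].$$

The bracket is nonnegative. Its integral over $k^2$ is less than 8 (Appendix A). By (13) and (16), on level $n$,

$$B^*H^{-1}B\le(n+1)\,[\sigma(M_0)+4g].\tag{18}$$

### 4.3 Bounds at every mobility

Let $\omega=0$. The $K_n$ are then positive, and inversion reverses inequalities between them. From $K_2\ge H$ and (18) we obtain $L+M_0\le K_1\le L+M_1$. Equation (12) gives $\Sigma(M_1)\le\Gamma\le\Sigma(M_0)$. Since $\sigma\le\Sigma\le\sigma+g\Psi$, this proves (8).

For (9), take the trial field $f=\Omega_z\boldsymbol\Omega$, which satisfies $\boldsymbol\Omega\times f=0$. Equation (2) gives $\langle f,Hu\rangle=\langle f,e\rangle=g$ and $\langle u,Hu\rangle=T$. Hence $1/T\le\langle f,Hf\rangle/g^2$.

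At one point, all components of $\boldsymbol\Omega$, $\partial_x\boldsymbol\Omega$ and $\partial_y\boldsymbol\Omega$ are independent, with variance $g$. Therefore

$$\langle|f|^2\rangle=5g^2,\qquad\langle f_z^2\rangle=3g^2,\qquad\langle|\nabla f|^2\rangle=16g^2,$$

and the term linear in $q$ averages to zero. Thus $1/T\le5\gamma+8q^2+16$, which is (9).

### 4.4 The transition law

Let $M\ge q^2$, $h=h_M$ and $0\le\delta\le M/10$. Put $R_\pm=(L+M\pm\delta h)^{-1}$. By (11) and the resolvent identity,

$$\|R_\pm\|\le\frac{10}{Mh^2},\qquad\|R_\pm-R_M\|\le\frac{50\delta}{M^2h^3},\qquad\Big\|R_M-\frac1{Mh^2}\Big\|\le\frac{15}{Mh^3}.\tag{19}$$

Equations (15) and (16) show that $\mathcal D[R_\pm]$ differs from $\sigma(M)$ by at most $40g+gh$. Equation (14) bounds the exchange part by $20ngh$. Set $b=141$ and $\varphi(M)=M_0+\sigma(M)$. For $n\le5$ we obtain two rules:

$$K_{n+1}\ge L+M-\delta h\ \Longrightarrow\ K_n\le L+\varphi(M)+bgh,\tag{U}$$

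$$K_{n+1}\le L+M+\delta h\ \Longrightarrow\ K_n\ge L+\varphi(M)-bgh.\tag{L}$$

We now show that a few applications of these rules reach the fixed point $M_*$. Define

$$M_a=M_0+7[\sigma(M_0)+4g],\quad M_b=\varphi(M_a),\quad M_c=\varphi(M_b),\quad M_d=\varphi(M_c).$$

Since $\varphi$ decreases, $M_b,M_d\le M_*\le M_a,M_c$. If $c$ is small enough, then

$$M_b\ge10(b+1)g=1420\,g .\tag{20}$$

This is immediate when $M_0\ge1420g$. Otherwise Jensen's inequality gives $c\ge\sigma(M_0)\ge2g/(2+1420g)$. Then $g$ and $M_a$ are both $O(c)$, and $\sigma(M_a)/g$ exceeds 1420 for small $c$.

Applying (17) twice gives

$$M_*-M_d\le g\,\frac{M_c-M_*}{M_*}\le\frac{g^2}{M_*}\ln\frac{M_*}{M_b}\le\frac{g^2}{M_b}\le g .$$

Start from $K_s\ge H$ with $s\le7$. Apply (18), and then (L), (U), (L), (U):

$$\begin{aligned}
K_{s-1}&\le L+M_a,\\
K_{s-2}&\ge L+M_b-bg\,h_{M_b},\\
K_{s-3}&\le L+M_c+bg\sqrt{M_c/M_b}\;h_{M_c},\\
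K_{s-4}&\ge L+M_*-(b+1)g\,h_{M_*},\\
K_{s-5}&\le L+M_*+bg\,h_{M_*}.
\end{aligned}$$

We used $h_{M'}\le h_M\le\sqrt{M'/M}\,h_{M'}$ for $M\le M'$. Inequality (20) ensures $\delta\le M/10$ at each step. Taking $s=5,6,7$ yields

$$\pm(K_n-L-M_*)\le142\,g\,h_{M_*},\qquad n=1,2 .\tag{21}$$

Thus $R_+\le K_1^{-1}\le R_-$, with $M=M_*$ and $\delta=142g$. Insert this in (12), where there is no exchange term. Equations (19) and (15) give $|\Gamma-\Sigma(M_*)|\le100\,\delta g/M_*$, which proves (4).

For small $M$, $\sigma(M)/g=\ln(2/M)-\gamma_E+O(M\ln(1/M))$. By (11), the rational part of the integrand in (3) is $O(M/(v+M)^2)$. Dropping $e^{-v/2}$ therefore costs $O(gM\ln(1/M))$. Together with $M_*\ge\sigma(M_*)$, this gives (5). Equation (6) is proved in Appendix B.

### 4.5 The peak

Write $\varepsilon=qa$, $\Lambda=\ln\varepsilon^{-2}$, $y=D/D_0$ and $\ell=\Gamma/g$. Then $g=2\varepsilon^2/y^2$, the range $D\ge\Omega_Na^2$ is $y\ge\sqrt6\,\varepsilon$, and

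$$\tau_0/\tau_s=\tfrac12\,(y+\ell/y).\tag{22}$$

By (8), $\ell\le\Lambda+O(1)$, so the minimum of (22) is at most $\sqrt\Lambda\,(1+o(1))$. For small $\varepsilon$, Eq. (8) and the inequality $e^xE_1(x)>\frac12\ln(1+2/x)$ [11] also give

$$\ell\ge\tfrac12\ln(1+4/M_1),\qquad M_1\le\varepsilon^2(1+6\Lambda/y^2).$$

Expression (22) is then at least $\frac32\sqrt\Lambda$ in each of three ranges:

- For $y\ge3\sqrt\Lambda$, its first term suffices.
- For $\sqrt\varepsilon\le y\le\sqrt\Lambda/15$, we have $M_1\le7\varepsilon\Lambda$, so $\ell\ge\Lambda/5$.
- For $\sqrt6\,\varepsilon\le y\le\sqrt\varepsilon$, we have $M_1\le2\Lambda$, so $\ell\ge1/(2\Lambda)$.

In the remaining range $\sigma(M_0)=O(\varepsilon^2)$, so Result 1 applies. Put

$$\mathcal L=\ln\frac2{3\varepsilon^2}-\gamma_E+\Psi(3)=\Lambda-0.605\ldots,\qquad y=\sqrt{\mathcal L}\,e^{\xi}.$$

Here $\xi$ is bounded, and the fixed-point equation gives $M_*/\varepsilon^2=1+2e^{-2\xi}+O(1/\Lambda)$. By (5), $\ell=\mathcal L+O(|\xi|+1/\Lambda)$. Hence

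$$\tau_0/\tau_s=\sqrt{\mathcal L}\,\big[\cosh\xi+O(|\xi|/\Lambda+\Lambda^{-2})\big].$$

Every minimizer has $\xi=O(1/\Lambda)$, and (7) follows.

### 4.6 Longitudinal field

We use the identity

$$K_1^{-1}=Z^{-1}-Z^{-1}B^*(K_2+BZ^{-1}B^*)^{-1}BZ^{-1}.$$

The operator in parentheses has Hermitian part at least $H$. Its inverse, multiplied by $H^{1/2}$ on both sides, therefore has norm at most 1. By (18),

$$|\Gamma-\langle Be,Z^{-1}Be\rangle|\le(M_1-M_0)\,\|Z^{-1}Be\|\,\|(Z^*)^{-1}Be\| .\tag{23}$$

The vectors $J_\alpha e$ lie in the plane. With $v=k^2$, eliminating the $z$ component shows that the in-plane block of $Z^{-1}$ is $(v-\omega J_z+U)^{-1}$. The matrix $U$ has eigenvalues $M_0$ and $M_0-4q^2v/(v+q^2+M_0)$, so $\|U\|\le3M_0$.

Put $\varrho^2=v^2+\omega^2$. For $\omega\ge6M_0$ the block has norm at most $2/\varrho$. Its trace differs from $2v/\varrho^2$ by at most $12M_0/\varrho^2$. Since $\int d\nu\,\varrho^{-2}\le\pi g/(4\omega)$, the quantity $\langle Be,Z^{-1}Be\rangle$ is within $3\pi gM_0/\omega$ of the integral term in (10).

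The $z$ component of $Z^{-1}J_\alpha e$ is at most $2q\sqrt v/(v+2q^2)\le1/\sqrt2$ times its in-plane part. Therefore

$$\|Z^{-1}Be\|^2\le12\int d\nu\,\varrho^{-2}\le3\pi g/\omega,$$

and the same holds for $Z^*$. Substituting in (23) proves (10).

## 5. Discussion

The lifetime passes through three regimes as the mobility falls.

(i) At high mobility the DP term dominates. When $\gamma\ll Dq^2$, the residual hyperfine rate is $w[\ln(2/q^2a^2)-\gamma_E+1.652]$. It depends on $q$, because spin-orbit rotation along a closed path makes distant returns incoherent. The two rates are therefore not independent.

(ii) Near and below the peak, spin relaxation itself cuts off the returns. The factor multiplying $w$ then grows logarithmically with $D$, which no constant rescaling of the correlation time in (1) can reproduce. The product $\tau_{\max}D_{\max}\simeq1/(4q^2)$ is unchanged, so it still measures the spin-orbit coupling alone.

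(iii) At very low mobility, Eq. (1) predicts $\tau_s\to0$. Inequality (9) shows instead that $\tau_s$ recovers to at least $1/(4\gamma)=\tau_r/2$. For long-lived excitons the curve therefore has a minimum below the peak. The cause is the conserved spin component along the local nuclear field, familiar from quantum dots [12] and hopping models [6,7].

For their sample, Finkelstein *et al.* estimate $\tau_0\simeq35$ ns and $D_0\simeq3.7\times10^{-3}$ cm²/s. Their nuclear parameters give $\Omega_N\simeq5.2\times10^8$ s⁻¹. These values imply $q\simeq4.4\ \mu\mathrm m^{-1}$, $a\simeq7.7$ nm and $qa\simeq0.034$. Recombination is slow on this scale, and we set $\gamma=0$. Equation (7) then gives

$$\tau_{\max}\approx14\ \text{ns},\qquad D_{\max}\approx9\times10^{-3}\ \text{cm}^2/\text{s}.$$

The constants $c$ and $C$ from our proof are far too poor to certify these two numbers at $\mathcal L\approx6$. The explicit bounds (8) do apply, and Appendix C shows that

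$$0.34\,\tau_0\le\max_{D\ge D_0}\tau_s\le0.50\,\tau_0 .\tag{24}$$

With the same input parameters, Eq. (1) thus overestimates the peak by a factor between two and three. This comparison identifies $a$ with the exciton radius of Ref. [2]; another convention would rescale $\tau_0$ and $D_0$. We have not refitted the measurements.

Result 4 provides a test of the hyperfine interpretation. In the window $M_1D/a^2\ll\omega\ll D/a^2$, each doubling of the field lowers $1/\tau_s$ by $w\ln2$, to leading order and independently of $q$. For this sample the window lies between roughly 5 mT and 0.5 T. A single correlation time $a^2/D$ would give almost no field dependence there. The slope gives $D$ once $\Omega_Na$ is known.

These statements concern Eq. (2). It assumes frozen unpolarized nuclei and uniform diffusion down to the length $a$. It omits drift, deep traps and exchange between excitons.

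## 6. Conclusions

We have replaced the single-correlation-time estimate of the exciton spin lifetime by a law with a proved error bound that covers both sides of the transition. It determines the height and position of the peak, including the constant added to the logarithm. Near the minimum at $D\sim\Omega_Na^2$ we have bounds only. Finding the exact curve there, and including trapping, remain open problems.

## Appendix

### A. Two integrals

Measure $v=k^2$ in units of $q^2$. With $z=M/q^2$, the rational function in (3) is

$$\frac{(v+z-3/2)+5/2}{(v+z-3/2)^2+4z-9/4}-\frac1{v+z}.$$

Its integral over $v>0$ is $2\Psi(z)$.

For (18), substitute $t=\sqrt{1/4+4v}$, so that $L_-+q^2=[(t-2)^2+7/4]/4$. Then

$$\int_0^\infty\Big[\frac1{L_-+q^2}-\frac1{v+1}\Big]dv=\frac8{\sqrt7}\Big(\frac\pi2+\arctan\frac3{\sqrt7}\Big)=7.31\ldots$$

### B. The next order

Write $M=M_*$, $R=R_M$, $h=h_M$ and $V=B^*RB-\sigma(M)$. Equations (21) and (19) give $\pm(K_2^{-1}-R)\le O(g)M^{-2}h^{-3}$. By (13) and (15),

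$$E:=K_1-R^{-1}=V+O(g^2/M)$$

in operator norm. Now use $K_1^{-1}=R-RER+REK_1^{-1}ER$ and put $\psi=RBe$. Equations (15), (19) and (21) give

$$\|h^{1/2}\psi\|^2=O(g/M),\qquad\|h^{-1/2}Eh^{-1/2}\|=O(g),\qquad\|h^{1/2}K_1^{-1}h^{1/2}\|\le10/M .$$

Hence $\Gamma=\Sigma(M)-\langle\psi,V\psi\rangle+O(g^3/M^2)$.

At $q=0$, using $\sum_{\alpha\beta}\langle J_\alpha J_\beta e,J_\beta J_\alpha e\rangle=2$, we find

$$\langle\psi,V\psi\rangle=2\int d\nu\,\frac{\sigma(M;p)-\sigma(M)}{(p^2+M)^2}+2\iint\frac{d\nu(p)\,d\nu(p')}{(p^2+M)(p'^2+M)((p+p')^2+M)} .$$

Rescale the momenta by $\sqrt M$ and let $M\to0$. The first term is $o(g^2/M)$ by dominated convergence, using (16) and $\sigma(M)-\sigma(M;p)\le p^2\sigma(M)/2$. The second is asymptotic to $(2g^2/M)\int_0^\infty r\,\mathsf K_0(r)^3dr$, where $\mathsf K_0$ is the modified Bessel function. This integral equals $0.58597\ldots$ [13], which proves (6).

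For comparison, the second-cumulant approximation of Ref. [4], applied to our field, gives the decay $\exp[-gt(\ln2t-1)]$ at $t\gg1$. Neglect $\gamma$, and put $\theta=M_*t$ and $\ell_*=M_*/g$. The exponent becomes $-\theta-\theta(\ln\theta+\gamma_E-1)/\ell_*$. Integrating over $\theta$ to second order in $1/\ell_*$ gives the form (6) with $\pi^2/6-1=0.645$ in place of $1.172$.

### C. Bounds for the sample

For $\varepsilon=0.034$ we have $\sigma(\varepsilon^2)/g=6.883$ and $M_1\le\varepsilon^2(1+43.6/y^2)$. Since $\sigma(M)/g\ge\ln(2/M)-\gamma_E$, Eq. (8) gives

$$6.878-\ln(1+43.6/y^2)\le\ell\le8.54 .$$

Taking $y=\sqrt{8.54}$ in (22) gives the lower bound in (24).

The upper bound requires $y^2-4y+\ell\ge0$ for $y\ge1$. The function $y^2-4y+2\ln y$ is nondecreasing. On $1\le y\le2$ the required expression is therefore at least $-3+6.878-\ln47.6>0$. For $y\ge2$ it is at least $-4+6.878-\ln11.9>0$.

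## References

1. K. V. Kavokin, *Spin relaxation of localized electrons in n-type semiconductors*, arXiv:0806.4753.
2. R. Finkelstein, K. Cohen, B. Jouault, K. West, L. N. Pfeiffer, M. Vladimirova and R. Rapaport, *Transition from spin-orbit to hyperfine dominated spin relaxation in a cold fluid of dipolar excitons*, arXiv:1706.00861.
3. R. C. Roundy and M. E. Raikh, *Spin relaxation of a diffusively moving carrier in a random hyperfine field*, arXiv:1401.4796.
4. V. V. Mkhitaryan and V. V. Dobrovitski, *Hyperfine-induced spin relaxation of a diffusively moving carrier in low dimensions*, arXiv:1503.07952.
5. A. V. Shumilin, E. Ya. Sherman and M. M. Glazov, *Spin dynamics of hopping electrons in quantum wires: algebraic decay and noise*, arXiv:1603.08381.
6. M. M. Glazov, *Spin noise of localized electrons: interplay of hopping and hyperfine interaction*, arXiv:1503.08087.
7. A. L. Zibinskiy and D. S. Smirnov, *Modification of Hanle and polarization recovery curves under interplay of hopping and quantum measurement back action*, arXiv:2511.10304.
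8. C. Landim, J. Quastel, M. Salmhofer and H.-T. Yau, Commun. Math. Phys. **244**, 455 (2004).
9. G. Cannizzaro, L. Haunschmid-Sibitz and F. Toninelli, *$\sqrt{\log t}$-superdiffusivity for a Brownian particle in the curl of the 2d GFF*, arXiv:2106.06264.
10. G. Cannizzaro, M. Gubinelli and F. Toninelli, *Gaussian fluctuations for the stochastic Burgers equation in dimension $d\ge2$*, Commun. Math. Phys. (2024).
11. M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions*, Eq. 5.1.20.
12. I. A. Merkulov, Al. L. Efros and M. Rosen, Phys. Rev. B **65**, 205309 (2002).
13. D. H. Bailey, J. M. Borwein, D. Broadhurst and M. L. Glasser, J. Phys. A **41**, 205203 (2008).
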